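\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}} \newcommand{\cB}{\mathcal{B}} \newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}} \newcommand{\cE}{\mathcal{E}} \newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}} \newcommand{\cJ}{\mathcal{J}} \newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}} \newcommand{\cN}{\mathcal{N}} \newcommand{\cO}{\mathcal{O}}
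\newcommand{\cP}{\mathcal{P}} \newcommand{\cQ}{\mathcal{Q}} \newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}} \newcommand{\cV}{\mathcal{V}} \newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bH}{\mathbf{H}} \newcommand{\bP}{\mathbf{P}} \newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}} \newcommand{\bN}{\mathbf{N}} \newcommand{\CP}{\mathbf{CP}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cAd}{\mathcal{A}^{\natural}} \newcommand{\dcB}{{}^{\natural}\mathcal{B}}
\newcommand{\Perf}{\mathrm{Perf}} \newcommand{\Ind}{\mathrm{Ind}} \newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Pic}{\mathrm{Pic}} \newcommand{\pr}{\mathrm{pr}} \newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\im}{im}

\begin{document}

\title[Homological projective duality without admissibility]{Homological projective duality without admissibility and over the sphere spectrum}
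\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the main theorem of homological projective duality for every Lefschetz decomposition of a linear category, with no admissibility, strongness, or moderateness assumption. We also extend the theory to spectral schemes. Over the sphere spectrum the dual of projective space is a twisted projective space, and we find the exact obstruction to removing the twist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We improve the main theorem of homological projective duality (HPD) in two ways. First, we remove the hypotheses on the Lefschetz decomposition that remain in Perry's noncommutative version \cite{P} of Kuznetsov's theory \cite{K07}. Second, we take up the question, raised in \cite[\S1.3]{P}, of whether the theory holds over spectral schemes such as the sphere spectrum.

\subsection{Perry's HPD}
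Let $V$ be a vector bundle of rank $N\ge2$ on a scheme $S$, and let $\cA\neq0$ be a $\bP(V)$-linear category. A \emph{right Lefschetz decomposition} of $\cA$ is a semiorthogonal decomposition
\begin{equation}\label{right}
\cA=\langle\cA_0,\cA_1(1),\dots,\cA_{m-1}(m-1)\rangle,\qquad \cA_0\supset\cA_1\supset\dots\supset\cA_{m-1}\neq0,
\end{equation}
into $S$-linear subcategories. A \emph{left Lefschetz decomposition} has the form
\begin{equation}\label{left}
\cB=\langle\cB_{1-n}(1-n),\dots,\cB_{-1}(-1),\cB_0\rangle,\qquad 0\neq\cB_{1-n}\subset\dots\subset\cB_{-1}\subset\cB_0 .
\end{equation}
We call $\cA_0,\cB_0$ the \emph{centers} and $m,n$ the \emph{lengths}. The HPD category $\cAd$ is the right orthogonal to the categories $\cA_i(i)\otimes\Perf(\bP(V^\vee))$, $i\ge1$, in the universal hyperplane section of $\cA$. The mirror construction attaches a $\bP(V)$-linear category $\dcB$ to a left Lefschetz decomposition over $\bP(V^\vee)$.

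Perry \cite[Theorems 1.4, 8.7, 8.9]{P} constructs a left Lefschetz decomposition of $\cAd$, compares the linear sections of $\cA$ and $\cAd$, and proves ${}^\natural(\cAd)\simeq\cA$. He makes three assumptions:
\begin{itemize}
\item[--] $\cA$ is a \emph{Lefschetz category}: $\cA_0$ is admissible and is also the center of a left Lefschetz decomposition, with $\cA_i$ right admissible for $i>0$ and left admissible for $i<0$.
\item[--] $\cA$ is \emph{right strong}: the categories $\cA_i\cap\cA_{i+1}^\perp$, $i\geq 0$, are admissible in $\cA$.
\item[--] $\cA$ is \emph{moderate}: $m<N$.
\end{itemize}
The first two are automatic when $\cA$ is smooth and proper over $S$, but not in general.

\subsection{HPD for arbitrary Lefschetz decompositions}
Our first result is that the decomposition \eqref{right} alone suffices.

\begin{theorem}\label{thmA}
Let $\cA$ be a $\bP(V)$-linear category with any right Lefschetz decomposition~\eqref{right}.
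\begin{enumerate}
\item We have $m\le N$, and $\cAd$ has a natural left Lefschetz decomposition of length
$n=N-\#\{i\ge0\mid\cA_i=\cA_0\}$.
\item Let $L\subset V$ be a subbundle of rank $r$, and put $s=N-r$. There are semiorthogonal decompositions
\begin{align*}
\cA\otimes_{\Perf(\bP(V))}\Perf(\bP(L))&=\langle\cK_L(\cA),\cA_s(1),\dots,\cA_{m-1}(m-s)\rangle,\\
\cAd\otimes_{\Perf(\bP(V^\vee))}\Perf(\bP(L^\perp))&=\langle\cAd_{1-n}(r-n),\dots,\cAd_{-r}(-1),\cK'_{L^\perp}(\cAd)\rangle,
\end{align*}
and an $S$-linear equivalence $\cK_L(\cA)\simeq\cK'_{L^\perp}(\cAd)$.
\item There is a $\bP(V)$-linear semiorthogonal decomposition
\[
\cA\simeq\langle{}^\natural(\cAd),\ \cA_{N-1}\otimes\Perf(\bP(V))\rangle .
\]
If $m<N$, the second component vanishes, and there is a $\bP(V)$-linear equivalence ${}^\natural(\cAd)\simeq\cA$ matching the Lefschetz decompositions.
\end{enumerate}
\end{theorem}

Part (2) is a case of a nonlinear statement, Theorem~\ref{nonlinear}, which also needs no admissibility. Part (3) describes exactly how duality fails for a non-moderate category.

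Under his hypotheses Perry shows moreover that $\cAd$ is a Lefschetz category. One might hope that this holds for every Lefschetz category $\cA$. It does not, so the one-sided form of Theorem~\ref{thmA} is necessary.

\begin{theorem}\label{thmB}
In Theorem~\ref{thmA}, if all the $\cA_i$, $i\ge0$, are left admissible in $\cA$, then $\cAd$ is a Lefschetz category with center $\cAd_0$. If $m<N$, the converse holds. Over any field there is a moderate Lefschetz category over $\bP^2$ for which these equivalent conditions fail.
\end{theorem}

\subsection{Spectral HPD}
Now let $S$ be a spectral scheme. Let $\cP_S=\Perf(\bP^{N-1}_S)$, where $\bP^{N-1}_S$ is the flat projective space \cite[\S5.4]{SAG}, with coordinates $x_1,\dots,x_N$. To state HPD one needs a dual projective space and a universal hyperplane. We obtain both from $E_2$-Koszul duality.

\begin{theorem}\label{thmC}
There is a monoidal $S$-linear category $\cQ_S$, with coordinates $\beta_1,\dots,\beta_N\colon\cO(-1)\to\cO$, and an associative algebra structure on the cone of $\sum x_i\boxtimes\beta_i$ in $\cP_S\otimes\cQ_S$, with the following properties. They are compatible with base change. For an ordinary scheme they are the usual dual projective space and universal hyperplane. Theorem~\ref{thmA} holds for every $\cP_S$-linear category with a right Lefschetz decomposition, with $\cQ_S$ in place of $\Perf(\bP(V^\vee))$.
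\end{theorem}

In part (2) of Theorem~\ref{thmA}, the category $\Perf(\bP(L))$ is here replaced by any linear subspace in the sense of Definition~\ref{deflinear}, and $\Perf(\bP(L^\perp))$ by its HPD category.

It is natural to ask when $\cQ_S$ is again the flat projective space. Let $R$ be an $E_\infty$-ring. Bott periodicity and the $J$-homomorphism give an infinite loop map
\[
j_R\colon BU\simeq B^2(\bZ\times BU)\to B^2\Pic(R).
\]
Let $\ell_1,\ell_2$ be the tautological line bundles on $\CP^\infty\times\CP^\infty$, and put
\[
\theta_R=j_R\big((\ell_1-1)(\ell_2-1)\big)\in[\CP^\infty\times\CP^\infty,B^2\Pic(R)].
\]
We say that a map to $\cO$ from an invertible object \emph{cuts out a hypersurface} if its cone has an associative algebra structure whose unit is the canonical map from $\cO$.

\begin{theorem}\label{thmD}
For $N\ge3$ the following are equivalent:
\begin{enumerate}
\item $\theta_R=0$.
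\item There is a monoidal $R$-linear equivalence $\cQ_R\simeq\Perf(\bP^{N-1}_R)$ which preserves $\cO(1)$ and preserves each coordinate up to a unit.
\item For some units $a_i\in\pi_0R$, the form $\sum a_ix_iy_i$ cuts out a hypersurface in $\bP^{N-1}_R\times\bP^{N-1}_R$.
\end{enumerate}
These conditions hold if $R$ receives an $E_2$-ring map from $MU$, or if $\pi_*R$ is concentrated in even degrees. On the other hand, if some nondegenerate bilinear form over $\pi_0R$ cuts out a hypersurface in $\bP^{N-1}_R\times\bP^{N-1}_R$, then $R$ is complex orientable.
\end{theorem}

Thus HPD holds over the sphere spectrum, but for $N\ge3$ it cannot be formulated there with two flat projective spaces. Their incidence divisor does not exist, even as a sheaf of noncommutative algebras.

\subsection{Further directions}
Over a spectral base we treat only the trivial projective bundle. The proofs apply to any triple satisfying Definition~\ref{defpair}, and it would be interesting to classify such triples. We also do not decide whether complex orientability alone forces $\theta_R=0$.

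\subsection{Related work}
Our comparison of two categories inside one incidence divisor follows Thomas \cite{T} and Jiang--Leung--Xie \cite{JLX}, who work with admissible subcategories of derived categories of varieties. The idea of deducing both the fullness of the dual decomposition and the duality from a nonlinear theorem is also from \cite{JLX}. Their arguments use mutations and a separate generation argument. Ours uses only the projection functors of the given decompositions, together with Kuznetsov's criterion for splitting functors \cite[Theorem 3.3]{K07}.

Kuznetsov--Perry \cite{KP} prove the nonlinear theorem for right strong, moderate Lefschetz categories by means of categorical joins. Rennemo \cite{R} proves the linear section theorem with no bound on the length, and allowing base points, for saturated components in derived categories of smooth quotient stacks over $\mathbf C$. The graded $E_2$-ring $\bS[\beta]$ and its relation to the $J$-homomorphism are due to Lurie \cite{Rot}; they are used only in \S\ref{sec-spectral}.

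\subsection{Organization of the paper}
Part~\ref{partI} involves no projective spaces. After preliminaries in \S\ref{sec-lef}, we prove in \S\ref{sec-comp} a comparison theorem for a right and a left Lefschetz decomposition. Part~\ref{partII} applies it. In \S\ref{sec-pairs} we axiomatize the universal hyperplane and construct the dual decomposition. Theorem~\ref{thmA} is proved in \S\ref{sec-main}, Theorem~\ref{thmB} in \S\ref{sec-adm}, and Theorems~\ref{thmC} and~\ref{thmD} in \S\ref{sec-spectral}.

\subsection{Conventions}\label{conventions}
The base $S$ is a quasi-compact separated scheme or spectral scheme, not necessarily connective. An $S$-linear category is a small idempotent-complete stable $\infty$-category with an action of $\Perf(S)$. Unadorned tensor products of categories are over $\Perf(S)$, and $\Hom$ denotes the mapping spectrum. Subcategories are thick and $S$-linear, and $\bigvee$ denotes the subcategory generated by a collection of objects or subcategories.

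We use the following standard facts \cite[Lemmas 2.7, 2.9, 2.11, 2.12, 3.15]{P}, which depend only on the rigidity of the acting category. The category $\cA\otimes\cB$ is generated by the objects $a\boxtimes b$, and the K\"unneth formula holds for them. Hence a tensor product of subcategories is a subcategory. If $\cR$ is a rigid monoidal category, adjoints of $\cR$-linear functors are $\cR$-linear. Hence a semiorthogonal decomposition into $\cR$-stable subcategories is preserved, together with its projection functors, by tensoring over $\cR$.

\part{Pairs of Lefschetz decompositions}\label{partI}

\section{Lefschetz decompositions}\label{sec-lef}

In this section we record the properties of Lefschetz decompositions that need no admissibility. Compare \cite{K08} and \cite[\S6]{P}.

Let $\cA$ and $\cB$ be $S$-linear categories, each with an $S$-linear autoequivalence written $(1)$, and with decompositions \eqref{right} and \eqref{left}. Put $\cA_i=0$ for $i\ge m$ and $\cB_{-j}=0$ for $j\ge n$. Let $\pr_k$ be the projection onto $\cA_k(k)$, and $\pr'_k$ the projection onto $\cB_{-k}(-k)$. We use the same symbols for the induced functors on $\cA\otimes\cB$. Put $\cA_{[p,q]}=\bigvee_{p\le t\le q}\cA_0(t)$, and similarly for $\cB$. Finally, define increasing chains
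\[
\cA'_i=\cA_0\cap\cA_{[1,i+1]},\qquad \cB'_j=\cB_0\cap\cB_{[-j-1,-1]},
\]
which vanish for negative indices.

The category $\cB^{\mathrm{op}}$, with the inverse autoequivalence, has a right Lefschetz decomposition. So each statement about $\cA$ has a \emph{mirror} statement about $\cB$.

\begin{lemma}\label{basic}
Let $i,k\ge0$.
\begin{enumerate}
\item $\cA_{[0,k]}=\langle\cA_0,\cA_1(1),\dots,\cA_k(k)\rangle$.
\item $\cA_k=\cA_0\cap{}^\perp\cA_{[-k,-1]}$, and $\cA_k$ is right admissible in $\cA_0$. In particular the center determines the decomposition, and $\cA_k=\langle\fa_k,\dots,\fa_{m-1}\rangle$, where $\fa_i=\cA_i\cap\cA_{i+1}^\perp$.
\item $\pr_0$ maps $\cA_{[1,i+1]}$ onto $\cA'_i$, and $\cA'_i$ is left admissible in $\cA$.
\item $\cA'_i=0$ if and only if $\cA_{i+1}=\cA_0$. If $i\ge m-1$, then $\cA'_i=\cA_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le t<l$ we have $\cA_l(l-t)\subset\cA_{l-t}(l-t)\subset{}^\perp\cA_0$. So $\cA_l(l)$ is left orthogonal to $\cA_{[0,k]}$ for $l>k$, which gives (1).

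By (1) we have $\cA_{[-k,0]}=\langle\cA_{[-k,-1]},\cA_k\rangle$. Since $\cA_k\subset\cA_0\subset\cA_{[-k,0]}$, this gives (2).

Let $a\in\cA_{[1,i+1]}$. By (1), $\pr_la=0$ for $l>i+1$, while $\pr_la\in\cA_{[1,i+1]}$ for $1\le l\le i+1$. Hence $\pr_0a\in\cA'_i$. So $\cA'_i$ is left admissible in $\cA_{[1,i+1]}$, which is left admissible in $\cA$ by (1). This proves (3).

By (3), $\cA'_i=0$ if and only if $\cA_{[1,i+1]}\subset{}^\perp\cA_0$, and by (2) this means $\cA_{i+1}=\cA_0$. The last claim holds because $\cA_{[1,m]}=\cA$.
\end{proof}

\begin{remark}
By (3), $\cA'_i$ is the category generated by the twisted primitive components $\fa'_0,\dots,\fa'_i$ of \cite[\S6.2]{P}.
\end{remark}

\section{The comparison theorem}\label{sec-comp}

In this section we prove the result from which all of our HPD statements follow. It concerns a functor that behaves like restriction to a divisor of bidegree $(1,1)$. We state it in \S\ref{sub-statement} and prove it in \S\ref{sub-proof}.

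\subsection{Statement}\label{sub-statement}
We write $(p,q)$ for the autoequivalence $(p)\otimes(q)$ of $\cA\otimes\cB$.

\begin{setup}\label{setup}
Let $\cA$ and $\cB$ be as in \S\ref{sec-lef}. Let $\iota^*\colon\cA\otimes\cB\to\cH$ be an $S$-linear functor with a left adjoint $\iota_!$ and a right adjoint $\iota_*$. Assume that for all $E\in\cA\otimes\cB$ the unit and counit fit into exact triangles
\begin{equation}\label{triangles}
E(-1,-1)\to E\to\iota_*\iota^*E,\qquad \iota_!\iota^*E\to E\to E(1,1),
\end{equation}
and that for all $C\in\cH$ we have
\begin{equation}\label{shriek}
\iota_!C\simeq(\iota_*C)(1,1)[-1].
\end{equation}
\end{setup}

Passing to opposite categories preserves this setup and exchanges the roles of $\cA$ and $\cB$. For $k\ge1$ put
\begin{align*}
\cY&=\{C\in\cH\mid\iota_*C\in\cA_0\otimes\cB\},&\cU_k&=\iota^*(\cA_k(k)\otimes\cB),\\
\cX&=\{C\in\cH\mid\iota_!C\in\cA\otimes\cB_0\},&\cV_k&=\iota^*(\cA\otimes\cB_{-k}(-k)).
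\end{align*}

\begin{lemma}\label{slide}
For $k\ge1$ the functor $\iota^*$ is fully faithful on $\cA_k(k)\otimes\cB$ and on $\cA\otimes\cB_{-k}(-k)$, and
\[
\cH=\langle\cY,\cU_1,\dots,\cU_{m-1}\rangle=\langle\cV_{n-1},\dots,\cV_1,\cX\rangle .
\]
Let $\lambda\colon\cH\to\cY$ and $\rho\colon\cH\to\cX$ be the projections. For $C\in\cH$, write its other components as $\iota^*u_k$ and $\iota^*v_k$, with $u_k\in\cA_k(k)\otimes\cB$ and $v_k\in\cA\otimes\cB_{-k}(-k)$. Put $u_0=\iota_*\lambda C$ and $v_0=\iota_!\rho C$. Then for $k\ge0$ there are exact triangles
\begin{equation}\label{recursion}
u_{k+1}(-1,-1)[1]\to\pr_k\iota_*C\to u_k,
\end{equation}
and
\begin{equation}\label{bounds}
u_k\in\bigvee_{t\ge0}(\pr_{k+t}\iota_*C)(-t,-t),\qquad v_k\in\bigvee_{t\ge0}(\pr'_{k+t}\iota_!C)(t,t).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the first decomposition. If $k\ge1$ and $u\in\cA_k(k)\otimes\cB$, then $u(-1,-1)\in\cA_{k-1}(k-1)\otimes\cB$. So by \eqref{triangles} the only components of $\iota_*\iota^*u$ are
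\begin{equation}\label{twocomp}
\pr_k\iota_*\iota^*u\simeq u,\qquad\pr_{k-1}\iota_*\iota^*u\simeq u(-1,-1)[1],
\end{equation}
and the first equivalence is induced by the unit. This gives full faithfulness.

Let $\cH_k=\{C\mid\iota_*C\in\cA_{[0,k]}\otimes\cB\}$. Then $\cU_k\subset\cH_k$, and $\Hom(\cU_k,\cH_{k-1})=0$ by adjunction. For $C\in\cH_k$, the canonical map $\pr_k\iota_*C\to\iota_*C$ is adjoint to a map $\iota^*\pr_k\iota_*C\to C$. By \eqref{twocomp} the functor $\pr_k\iota_*$ inverts this map, so its cone lies in $\cH_{k-1}$. Thus $\cH_k=\langle\cH_{k-1},\cU_k\rangle$. As $\cH_0=\cY$ and $\cH_{m-1}=\cH$, the decomposition follows.

Applying $\pr_k\iota_*$ to the filtration of $C$ and using \eqref{twocomp} gives \eqref{recursion}. Descending induction on $k$ then gives \eqref{bounds}.
\end{proof}

Put $\Phi=\lambda|_{\cX}\colon\cX\to\cY$ and $\Psi=\rho|_{\cY}\colon\cY\to\cX$. For $x\in\cX$ and $y\in\cY$ we have $\Hom(\Phi x,y)\simeq\Hom(x,y)\simeq\Hom(x,\Psi y)$, so $\Phi$ is left adjoint to $\Psi$. For $k\ge1$ define subcategories of $\cA_0\otimes\cB_0$ by
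\[
\cD_k=\bigvee_{j\ge0}\cA_{k+j}\otimes\cB'_j,\qquad\cE_k=\bigvee_{i\ge0}\cA'_i\otimes\cB_{-k-i}.
\]

\begin{theorem}\label{key}
In Setup~\ref{setup}, the functor $\rho\iota^*$ is fully faithful on each $\cD_k(k,0)$, and $\lambda\iota^*$ is fully faithful on each $\cE_k(0,-k)$. There are semiorthogonal decompositions
\begin{align*}
\cX&=\langle\cK,\ \rho\iota^*\cD_1(1,0),\dots,\rho\iota^*\cD_{m-1}(m-1,0)\rangle,\\
\cY&=\langle\lambda\iota^*\cE_{n-1}(0,1-n),\dots,\lambda\iota^*\cE_1(0,-1),\ \cK'\rangle,
\end{align*}
and $\Phi$ and $\Psi$ restrict to inverse equivalences between $\cK=\im\Psi$ and $\cK'=\im\Phi$.
\end{theorem}

\subsection{Proof of Theorem~\ref{key}}\label{sub-proof}
We first show that $\Psi$ is a splitting functor, and then compute the kernels.

\begin{proposition}\label{splitting}
We have $\cX=\langle\im\Psi,\ker\Phi\rangle$ and $\cY=\langle\ker\Psi,\im\Phi\rangle$, and $\Phi,\Psi$ induce inverse equivalences $\im\Psi\simeq\im\Phi$.
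\end{proposition}

\begin{proof}
By \cite[Theorem 3.3]{K07} (see also \cite[Theorem 3.22]{P}), these assertions hold for any exact adjoint pair such that the unit $\Psi\to\Psi\Phi\Psi$ is an equivalence. Let $y\in\cY$ and $x=\rho y$. The unit $x\to\Psi\Phi x$ is obtained by applying $\rho$ to $x\to\lambda x$. So it suffices to show that $\rho$ kills the components $\iota^*u_k$, $k\ge1$, of $x$.

By \eqref{shriek} we have $\iota_!y\in\cA_0(1)\otimes\cB$, so $\pr'_t\iota_!y\in\cA_0(1)\otimes\cB_{-t}(-t)$. The bound \eqref{bounds} on $v_0$ for $C=y$, together with \eqref{shriek}, gives
\[
\iota_*x\in\bigvee_{t\ge0}\cA_0(t)\otimes\cB_{-t}(-1).
\]
By Lemma~\ref{basic}(1), $\pr_k$ kills the terms with $t<k$. Hence $\pr_k\iota_*x\in\cA\otimes\cB_{-k}(-1)$ for all $k$. Now \eqref{bounds} for $C=x$ gives
\[
u_k\in\bigvee_{t\ge0}\cA\otimes\cB_{-k-t}(-1-t).
\]
If $k\ge1$, then $\cB_{-k-t}\subset\cB_{-1-t}$. So $\iota^*u_k$ lies in $\bigvee_{t\ge0}\cV_{1+t}$, which $\rho$ kills.
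\end{proof}

Put $\cU_{\ge k}=\langle\cU_k,\dots,\cU_{m-1}\rangle$ and $\cN_k=\cX\cap\cU_{\ge k}$. Then $\cN_1=\ker\Phi$ and $\cN_m=0$.

\begin{proposition}\label{kernel}
For $k\ge1$ the functor $\rho\iota^*$ is fully faithful on $\cD_k(k,0)$, and
$\cN_k=\langle\rho\iota^*\cD_k(k,0),\cN_{k+1}\rangle$.
\end{proposition}

\begin{proof}
\emph{Step 1. For $d\in\cD_k(k,0)$, the cone of $\rho\iota^*d\to\iota^*d$ lies in $\cU_{\ge k+1}$.}
We may take $d=a(k)\boxtimes b$ with $a\in\cA_{k+j}$ and $b\in\cB'_j$. For $e\ge1$ we have $\pr'_ed=0$, so \eqref{triangles} gives
\[
\pr'_e\iota_!\iota^*d\simeq a(k+1)\boxtimes\pr'_e(b(1))[-1].
\]
This vanishes for $e>j$, because $b(1)\in\cB_{[-j,0]}$. By \eqref{bounds}, the objects $v_l$, $l\ge1$, attached to $\iota^*d$ therefore lie in $\bigvee_{0\le t<j}\cA_{k+j}(k+1+t)\otimes\cB$. In this range $\cA_{k+j}\subset\cA_{k+1+t}$, so $\iota^*v_l\in\cU_{\ge k+1}$. The cone is an iterated extension of the $\iota^*v_l$.

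\emph{Step 2. Full faithfulness and semiorthogonality.}
Let $d,d'\in\cD_k(k,0)$. By Step 1 we have $\rho\iota^*d\in\cN_k$. For $x\in\cX$ we have $\Hom(x,\rho\iota^*d)\simeq\Hom(x,\iota^*d)$. This vanishes if $x\in\cN_{k+1}$. If $x=\rho\iota^*d'$, then by Step 1 it equals $\Hom(\iota^*d',\iota^*d)\simeq\Hom(d',d)$.

\emph{Step 3. For $x\in\cN_k$, the object $u_k$ attached to $x$ lies in $\cD_k(k,0)$.}
Fix $j\ge0$ and put $\fa=\fa_{k+j}$. For $l\ge0$ let $w_l$ and $c_l$ be the components in $\fa\otimes\cB$ of the objects $u_l(-l,0)$ and $(\pr_l\iota_*x)(-l,0)$ of $\cA_0\otimes\cB$. Since $x\in\cX$, \eqref{shriek} gives $c_l\in\fa\otimes\cB_0(-1)$. By \eqref{recursion} there are exact triangles
\[
w_{l+1}(0,-1)[1]\to c_l\to w_l.
\]
We have $w_{k-1}=0$ because $x\in\cU_{\ge k}$. Hence $w_k\in\fa\otimes\cB_0$. We also have $w_{k+j+1}=0$, because $\cA_{k+j+1}$ has no component in $\fa$. Descending induction on $l$ gives $w_k\in\fa\otimes\cB_{[-j-1,-1]}$. By the mirror of Lemma~\ref{basic}(3), $w_k\simeq\pr'_0w_k$ lies in $\fa\otimes\cB'_j\subset\cD_k$. As $j$ varies, these are all the components of $u_k(-k,0)\in\cA_k\otimes\cB$.

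\emph{Step 4. Generation.}
For $x\in\cN_k$, the map $x\to\iota^*u_k$ has fiber in $\cU_{\ge k+1}$ and factors through $\rho\iota^*u_k$. By Steps 1 and 3, the fiber of $x\to\rho\iota^*u_k$ lies in $\cX\cap\cU_{\ge k+1}=\cN_{k+1}$.
\end{proof}

Proposition~\ref{kernel} describes $\ker\Phi$, and its mirror describes $\ker\Psi$. Together with Proposition~\ref{splitting}, this proves Theorem~\ref{key}. \qed

\part{Homological projective duality}\label{partII}

\section{Dual pairs and the HPD category}\label{sec-pairs}

In \S\ref{sub-pairs} we list the properties of the universal hyperplane that HPD requires. In \S\ref{sub-hpd} we define the HPD category and construct its Lefschetz decomposition. A reader interested only in schemes may take the dual pair to be that of Example~\ref{classical} and ignore the distinction between left and right modules.

\subsection{Dual pairs}\label{sub-pairs}

\begin{definition}\label{defpair}
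A \emph{dual pair} of rank $N\ge2$ over $S$ consists of a symmetric monoidal $S$-linear category $\cP$, a monoidal $S$-linear category $\cQ$, an invertible object $\cO(1)$ in each, and an associative algebra $\cO_\bH$ in $\cP\otimes\cQ$. The unit objects are written $\cO$. We require $\cO(1)\in\cQ$ to be central, in the sense that tensoring with it lifts to an autoequivalence of the bimodule $\cQ$. We also require the following.
\begin{enumerate}
\item[(P1)] In both $\cP$ and $\cQ$, the objects $\cO,\dots,\cO(N-1)$ form a full exceptional collection over $S$.
\item[(P2)] The cone of the unit $\cO\to\cO_\bH$ is $\omega=\cO(-1,-1)[1]$, and the pairing $\cO_\bH\otimes\cO_\bH\to\cO_\bH\to\omega$ is perfect on both sides.
\item[(P3)] The category of perfect right $\cO_\bH$-modules is generated by the free modules on $\cO(i)\boxtimes\cQ$, $1\le i\le N-1$. It is also generated by those on $\cP\boxtimes\cO(-j)$, $1\le j\le N-1$. The same holds for left modules.
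\end{enumerate}
Here a module is \emph{perfect} if it lies in the thick subcategory generated by the free modules.
\end{definition}

By (P1) the categories $\cP$ and $\cQ$ are rigid. Dual pairs are stable under base change. Reversing the multiplications of $\cQ$ and $\cO_\bH$ gives the \emph{reversed} dual pair.

\begin{example}\label{classical}
Let $V$ be a vector bundle of rank $N$ on a scheme. Take $\cP=\Perf(\bP(V))$, $\cQ=\Perf(\bP(V^\vee))$, and let $\bH$ be the incidence divisor. Then (P2) is the self-duality of its Koszul complex. Conditions (P1) and (P3) are the projective bundle formula, since both projections of $\bH$ are $\bP^{N-2}$-bundles.
\end{example}

Fix a dual pair. Let $\cA$ be a $\cP$-module with a right Lefschetz decomposition, and $\cB$ a right $\cQ$-module with a left Lefschetz decomposition, both with respect to $\cO(1)$. We call them \emph{moderate} if their length is less than $N$. Let $\bH(\cA,\cB)$ be the category of perfect right $\cO_\bH$-modules in $\cA\otimes\cB$. By \cite[Theorem 4.8.4.6]{HA},
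\[
\bH(\cA,\cB)\simeq(\cA\otimes\cB)\otimes_{\cP\otimes\cQ}\bH(\cP,\cQ),
\]
and its Ind-completion is the category of all right $\cO_\bH$-modules in $\Ind(\cA\otimes\cB)$.

\begin{lemma}
The free module functor $\iota^*\colon\cA\otimes\cB\to\bH(\cA,\cB)$ satisfies Setup~\ref{setup}, and \eqref{shriek} holds naturally in $C$.
\end{lemma}

\begin{proof}
The right adjoint $\iota_*$ is the forgetful functor, and (P2) gives the first triangle in \eqref{triangles}. The map $\cO_\bH\to\omega$ induces a natural map $\Hom(C,\iota^*E)\to\Hom(\iota_*C,E\otimes\omega)$. By (P2) it is an equivalence for free $C$, hence for all $C$. So $\iota_!C=\iota_*C\otimes\omega^{-1}$. The second triangle follows from the first by taking left adjoints.
\end{proof}

\subsection{The HPD category}\label{sub-hpd}
Give $\cP$ the right, and $\cQ$ the left, Lefschetz decomposition with center $\langle\cO\rangle$.

\begin{definition}
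The \emph{HPD category} $\cAd$ is the subcategory $\cY\subset\bH(\cA,\cQ)$. It is a left $\cQ$-module. Similarly, $\dcB$ is the $\cP$-module $\cX\subset\bH(\cP,\cB)$. We define $\pi\colon\cA\to\cAd$ and $\pi'\colon\cB\to\dcB$ by
\[
\pi(a)=\lambda\iota^*(a\boxtimes\cO),\qquad\pi'(b)=\rho\iota^*(\cO\boxtimes b).
\]
\end{definition}

In Example~\ref{classical} these are the categories of \cite[Definition 7.1]{P}. Condition (P3) says that $\cP^\natural=0$ and ${}^\natural\cQ=0$, for the given pair and for its reverse.

The first decomposition of $\bH(\cA,\cB)$ in Lemma~\ref{slide} is obtained from that of $\bH(\cA,\cQ)$ by tensoring over $\cQ$. The second is obtained from that of $\bH(\cP,\cB)$ by tensoring over $\cP$. So by \S\ref{conventions}, in $\bH(\cA,\cB)$ we have
\begin{equation}\label{XY}
\begin{aligned}
\cX&=\cA\otimes_\cP\dcB,&\qquad\rho\iota^*(a\boxtimes b)&=a\boxtimes\pi'(b),\\
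\cY&=\cB\otimes_\cQ\cAd,&\lambda\iota^*(a\boxtimes b)&=b\boxtimes\pi(a).
\end{aligned}
\end{equation}

\begin{proposition}\label{dualdec}
We have $\cA_N=0$. The functor $\pi$ is fully faithful on $\cA'_{N-2}$, and the categories $\cAd_{-j}=\pi(\cA'_{N-2-j})$, $j\geq 0$, form a left Lefschetz decomposition of $\cAd$ of length $N-\#\{i\ge0\mid\cA_i=\cA_0\}$.

Likewise $\cB_{-N}=0$, the functor $\pi'$ is fully faithful on $\cB'_{N-2}$, and the categories $(\dcB)_i=\pi'(\cB'_{N-2-i})$, $i\geq 0$, form a right Lefschetz decomposition of $\dcB$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{key} to $\bH(\cA,\cQ)$. By \eqref{XY} and (P3) we have $\cX=0$, so $\cK'=0$ and $\cD_1=0$. By the mirror of Lemma~\ref{basic}(4), $\cD_1=\cA_N\boxtimes\cO$. Also $\cE_k=\cA'_{N-1-k}\boxtimes\cO$. Hence
\[
\cAd=\langle\pi(\cA'_0)(1-N),\dots,\pi(\cA'_{N-2})(-1)\rangle,
\]
with $\pi$ fully faithful on each term. Twisting by $\cO(1)$ gives the decomposition, and Lemma~\ref{basic}(4) gives its length. For the second statement use $\bH(\cP,\cB)$, where $\cY=0$.
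\end{proof}

\begin{lemma}\label{orth}
If $\cA$ and $\cB$ are moderate, then $\ker\pi={}^\perp\cA_0$, and
\begin{align*}
(\cAd_0)^\perp&=\{C\in\cAd\mid\iota_*C\in\cA\otimes\langle\cO(1-N),\dots,\cO(-1)\rangle\},\\
{}^\perp(\dcB)_0&=\{C\in\dcB\mid\iota_!C\in\langle\cO(1),\dots,\cO(N-1)\rangle\otimes\cB\}.
\end{align*}
\end{lemma}

\begin{proof}
The functor $\pi$ kills ${}^\perp\cA_0$ and is fully faithful on $\cA'_{N-2}=\cA_0$. This gives the first claim. For $C\in\cAd$ we have $\Hom(\pi(a),C)\simeq\Hom(a\boxtimes\cO,\iota_*C)$ and $\iota_*C\in\cA_0\otimes\cQ$. This gives the second claim, and the third is its mirror.
\end{proof}

\section{The main theorem}\label{sec-main}

In \S\ref{sub-cons} we state the duality theorem and deduce from it the nonlinear theorem and Theorem~\ref{thmA}. The duality theorem is proved in \S\ref{sub-dual}.

\subsection{Duality and its consequences}\label{sub-cons}
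Since $\cAd$ is a left $\cQ$-module, we form ${}^\natural(\cAd)$ using the reversed pair.

\begin{theorem}\label{duality}
There is a $\cP$-linear semiorthogonal decomposition $\cA\simeq\langle{}^\natural(\cAd),\cA_{N-1}\otimes\cP\rangle$. If $\cA$ is moderate, there is a $\cP$-linear equivalence $\cA\simeq{}^\natural(\cAd)$ matching the Lefschetz decompositions.
\end{theorem}

Let $\cC$ be a second $\cP$-module with a right Lefschetz decomposition. Form $\cC^\natural$ using the reversed pair, so that it is a right $\cQ$-module. For $k\ge1$ put
\[
\cJ_k=\bigvee_{i+l=N-2+k}\cA_i\otimes\cC_l,\qquad
\cJ^\natural_k=\bigvee_{i+l=N-2+k}\cC^\natural_{-l}\otimes\cAd_{-i}\qquad(i,l\ge0).
\]

\begin{theorem}\label{nonlinear}
Let $\cA$ be arbitrary and $\cC$ moderate. The natural functors embed $\cJ_k$ in $\cA\otimes_\cP\cC$ and $\cJ_k^\natural$ in $\cC^\natural\otimes_\cQ\cAd$. There are semiorthogonal decompositions
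\[
\cA\otimes_\cP\cC=\langle\cK,\cJ_1(1),\cJ_2(2),\dots\rangle,\qquad
\cC^\natural\otimes_\cQ\cAd=\langle\dots,\cJ^\natural_2(-2),\cJ^\natural_1(-1),\cK'\rangle,
\]
and an $S$-linear equivalence $\cK\simeq\cK'$.
\end{theorem}

\begin{proof}
Put $\cB=\cC^\natural$. Theorem~\ref{duality} for the reversed pair identifies $\dcB$ with $\cC$, together with their decompositions. By \eqref{XY} the two tensor products are the categories $\cX$ and $\cY$ in $\bH(\cA,\cB)$. Since $\cA_N=0$ and $\cB_{-N}=0$, only the terms with $j\le N-2$ contribute to $\cD_k$, and only those with $i\le N-2$ contribute to $\cE_k$. So by Proposition~\ref{dualdec} the functors $\pi'$ and $\pi$ identify $\cD_k$ with $\cJ_k$ and $\cE_k$ with $\cJ^\natural_k$. Now apply Theorem~\ref{key}.
\end{proof}

\begin{definition}\label{deflinear}
For $0<r<N$, a \emph{linear subspace of rank $r$} is a $\cP$-module $\cL$ with an object $E$ such that $E,E(1),\dots,E(r-1)$ is a full exceptional collection over $S$.
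\end{definition}

\begin{corollary}\label{linear}
Let $\cL$ be a linear subspace of rank $r$, and put $s=N-r$. Then $\cL^\natural$ has the full exceptional collection $\pi(E)(1-s),\dots,\pi(E)$. Moreover,
\[
\cA\otimes_\cP\cL=\langle\cK,\cA_s(1),\cA_{s+1}(2),\dots\rangle,\qquad
\cL^\natural\otimes_\cQ\cAd=\langle\dots,\cAd_{-r-1}(-2),\cAd_{-r}(-1),\cK'\rangle,
\]
with $\cK\simeq\cK'$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition~\ref{dualdec} and Lemma~\ref{basic}(4). For $\cC=\cL$ we then have $\cJ_k\simeq\cA_{s-1+k}$ and $\cJ^\natural_k\simeq\cAd_{1-r-k}$.
\end{proof}

The next lemma is Kuznetsov's linear duality \cite[\S8]{K07}. We include a proof valid over any base scheme.

\begin{lemma}\label{lindual}
In Example~\ref{classical}, let $L\subset V$ be a subbundle of rank $0<r<N$, and let $\cL=\Perf(\bP(L))$. There is a $\cQ$-linear equivalence $\Perf(\bP(L^\perp))\simeq\cL^\natural$ taking $\cO$ to $\pi(\cO)$.
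\end{lemma}

\begin{proof}
We have $\bH(\cL,\cQ)=\Perf(\bH_L)$, where $\bH_L\subset\bP(L)\times\bP(V^\vee)$ is the incidence divisor. Let $j\colon Z=\bP(L)\times\bP(L^\perp)\to\bH_L$ be the inclusion and $q\colon Z\to\bP(L^\perp)$ the projection. The subscheme $Z$ is cut out by a regular section of $\Omega_{\bP(L)/S}(1)\boxtimes\cO(1)$. The functor $\Theta=j_*q^*$ is $\cQ$-linear, and it takes values in $\cL^\natural$ because $\iota_*\Theta$ takes values in $\cO\boxtimes\cQ$.

By the Koszul resolution, the fiber of $\cO\to\cO_Z$ is built from the objects $\iota^*((\Omega^k(k))^\vee\boxtimes\cO(-k))$ for $1\le k\le r-1$. These are left orthogonal to $\cL^\natural$, since $\Omega^k(k)$ pushes forward to zero on $S$. Hence $\Theta(\cO)=\pi(\cO)$. It follows that for all $t$ and all $G\in\Perf(\bP(L^\perp))$,
\[
\Hom(\Theta\cO(t),\Theta G)\simeq\Hom(\cO_{\bH_L}(0,t),j_*q^*G)\simeq\Hom(q^*\cO(t),q^*G)\simeq\Hom(\cO(t),G).
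\]
The $\cO(t)$ generate, so $\Theta$ is fully faithful. It is essentially surjective by Corollary~\ref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (1) is Proposition~\ref{dualdec} and part (3) is Theorem~\ref{duality}. For $0<r<N$, part (2) follows from Corollary~\ref{linear} and Lemma~\ref{lindual}. For $r=0$ and $r=N$ it follows from part (1), with $\cK_L(\cA)$ and $\cK'_{L^\perp}(\cAd)$ both zero.
\end{proof}

\subsection{Proof of Theorem~\ref{duality}}\label{sub-dual}
We apply Theorem~\ref{key} with $\cB$ the universal hyperplane itself. Let $\cP_1,\cP_2$ be two copies of $\cP$, with $\cP_1$ acting on $\cA$. Let $\cB$ be the category of perfect \emph{left} $\cO_\bH$-modules in $\cP_2\otimes\cQ$. It is a right $\cQ$-module with a commuting action of $\cP_2$. We write $\bar\iota^*,\bar\iota_*,\bar\iota_!$ for the functors attached to the reversed pair.

By Lemma~\ref{slide} and (P3) for the reversed pair, $\cB$ has a left Lefschetz decomposition of length $N-1$ whose components all equal
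\[
\cB_0=\bar\iota^*(\cP_2\boxtimes\cO(1))\simeq\cP_2 .
\]
So $\cB'_j=0$ for $j<N-2$, and $\cB'_{N-2}=\cB_0$. By Proposition~\ref{dualdec}, $\dcB\simeq\cP_2$ as a $\cP_2$-module. We must also identify the action of $\cP_1$.

Let $\Delta_*\colon\Ind\,\cP\to\Ind(\cP_1\otimes\cP_2)$ be right adjoint to the multiplication functor, and use the same symbol for its tensor product with $\Ind\,\cQ$. By rigidity, $\Delta_*$ preserves colimits and is a functor of bimodules over $\Ind(\cP_1\otimes\cP_2\otimes\cQ)$. Objects of $\Ind\,\bH(\cP_1,\cB)$ are bimodules in this category. The algebra $\cO_\bH$ acts on the left through $\cP_2\otimes\cQ$, and on the right through $\cP_1\otimes\cQ$. So we have a $\cP_1\otimes\cP_2$-linear functor
\[
\delta\colon\Ind\,\cP\to\Ind\,\bH(\cP_1,\cB),\qquad\delta(F)=\Delta_*(F\otimes\cO_\bH).
\]
As a left module, and also as a right module, $\delta(F)$ is free on $\Delta_*F\boxtimes\cO$.

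\begin{lemma}\label{diag}
The functor $\delta$ restricts to an equivalence $\cP\simeq\dcB$.
\end{lemma}

\begin{proof}
The left module $\iota_*\delta(F)$ lies in $\Ind(\cP_1\otimes\cB_0(-1))\simeq\Ind(\cP_1\otimes\cP_2)$, where it corresponds to $\Delta_*F$. By \eqref{shriek} and adjunction, $\delta(F)$ is left orthogonal to every $\Ind\,\cV_k$. So it lies in $\Ind(\dcB)$.

Let $\Gamma\colon\cP\to\Perf(S)$ be right adjoint to the unit; it is the projection onto the last component of $\langle\cO(1-N),\dots,\cO\rangle$. The functor $\sigma=(\Gamma\otimes\id)\iota_*\colon\Ind(\dcB)\to\Ind\,\cP_2$ satisfies $\sigma\delta\simeq(\Gamma\otimes\id)\Delta_*\simeq\id$. Both $\sigma$ and $\delta$ are $\cP_2$-linear and preserve colimits. Under $\dcB\simeq\cP_2$ they are therefore given by tensoring with two objects of $\Ind\,\cP$ whose product is $\cO$. These objects are invertible, so $\delta$ is an equivalence onto $\Ind(\dcB)$. Now pass to compact objects.
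\end{proof}

Consider $\bH(\cA,\cB)$. All the subcategories and functors of \S\ref{sec-comp} are now $\cP_2$-linear. By \eqref{XY} and Lemma~\ref{diag}, the functor $a\mapsto a\boxtimes\delta(\cO)$ is a $\cP$-linear equivalence $\cA\simeq\cX$. We have $\cD_1=\cA_{N-1}\otimes\cB_0$ and $\cD_k=0$ for $k\ge2$. Hence $\cA\simeq\langle\cK,\cA_{N-1}\otimes\cP\rangle$.

On the other side, $\cY=\cB\otimes_\cQ\cAd$ is the category of perfect left $\cO_\bH$-modules in $\cP_2\otimes\cAd$. We have $\cE_k=\cA'_{N-2-k}\otimes\cB_0$, so \eqref{XY} gives
\[
\lambda\iota^*\cE_k(0,-k)=\bar\iota^*\big(\cP_2\otimes\cAd_{-k}(1-k)\big).
\]
Thus $\cK'={}^\natural\cC$, where $\cC$ denotes $\cAd$ with center $\cAd_0(1)$. Since $\cO(1)$ is central, twisting gives a $\cQ$-linear equivalence $\cAd\simeq\cC$ matching the centers. So $\cK\simeq\cK'\simeq{}^\natural(\cAd)$, which proves the first statement.

Now let $\cA$ be moderate, so that $\cK=\cX$. Consider the right $\cQ$-linear functor
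\[
g\colon\cB\to\cQ,\qquad g(b)=(\Gamma\otimes\id)\big((\bar\iota_*b)(1-N,0)\big).
\]
It induces a functor $g\colon\bH(\cA,\cB)\to\bH(\cA,\cQ)$ commuting with $\lambda$. By Lemma~\ref{orth} and \eqref{shriek} for the reversed pair, an object $y\in{}^\natural\cC$ is left orthogonal to the center if and only if $\bar\iota_*y\in\langle\cO,\dots,\cO(N-2)\rangle\otimes\cC$. This means $g(y)=0$. The description of $\delta(\cO)$ as a right module gives $g(a(N-1)\boxtimes\delta(\cO))\simeq\iota^*(a\boxtimes\cO)$. So the equivalence
\[
\phi\colon\cA\to{}^\natural\cC,\qquad\phi(a)=\lambda\big(a(N-1)\boxtimes\delta(\cO)\big),
\]
satisfies $g\phi\simeq\pi$. As $\ker\pi={}^\perp\cA_0$, it matches the left orthogonals of the centers. It therefore matches the centers, and by Lemma~\ref{basic}(2) the decompositions. \qed

\section{Lefschetz structures on the HPD category}\label{sec-adm}

In this section we prove Theorem~\ref{thmB}. We work with the dual pair of Example~\ref{classical}.

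\begin{lemma}\label{adm}
Let $\cA$ have a right Lefschetz decomposition.
\begin{enumerate}
\item $\cA$ is a Lefschetz category with center $\cA_0$ if and only if $\cA_0$ is admissible. In this case the left decomposition has length at most $m$.
\item ${}^\perp\cA_0$ is left admissible if and only if all the $\cA_i$, $i\ge0$, are.
\end{enumerate}
\end{lemma}

\begin{proof}
We use that a semiorthogonal sequence of right (or left) admissible subcategories generates a right (or left) admissible subcategory \cite[Lemma 3.10]{P}.

(1) Suppose $\cA_0$ is admissible. By Lemma~\ref{basic} each $\cA_i$ is right admissible, and hence so is $\cA_{[1,k]}$. Let $\cA_{-k}$ be its right orthogonal in $\cA_{[0,k]}$. Since $\cA_{[1,k]}$ contains $\cA_1(1),\dots,\cA_k(k)$, we have $\cA_{-k}=\cA_0\cap\cA_{[1,k]}^\perp$. These categories form a chain and vanish for $k\geq m$. They satisfy $\cA_{[-k,0]}=\langle\cA_{-k}(-k),\cA_{[1-k,0]}\rangle$, so they give a left Lefschetz decomposition. They are left admissible by the mirror of Lemma~\ref{basic}(2). The converse holds by definition.

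(2) One direction is immediate. For the other, put $\cG_k={}^\perp\cA_{[0,k-1]}=\langle\cA_k(k),\cG_{k+1}\rangle$ for $k\ge1$. It suffices to show by induction that each $\cG_k$ is left admissible. Let $\gamma$ be left adjoint to the inclusion of $\cG_k$. An object $x\in\cG_k(1)={}^\perp\cA_{[1,k]}$ is left orthogonal to $\cA_k(k)$. Hence so is $\gamma(x)$, that is, $\gamma(x)\in\cG_{k+1}$. So $\cG_{k+1}$ is left admissible in $\cG_k(1)$, and therefore in $\cA$.
\end{proof}

\begin{example}\label{counter}
Let $k$ be a field and $K$ the function field of $\bP^1_k$. Let $\cA$ be the category of triples $(F,M,F_K\to M)$ with $F\in\Perf(\bP^1)$ and $M\in\Perf(K)$. It is linear over $\bP^1$, and hence over $\bP^2$ through a linear embedding. Put $E=(\cO,K,\id)$ and $E'=(\cO(-1),0,0)$. For $X=(F,M,f)$ we have
\[
\Hom(E(i),X)=\Hom(\cO(i),F),\qquad\Hom(X,E')=\Hom(F,\cO(-1)).
\]
So $E$ and $E'$ are exceptional, $\langle E(1)\rangle$ is right admissible, and $\langle E'\rangle$ is left admissible. With $\cA_0=\{X\mid F\in\langle\cO\rangle\}$ we get
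\[
\cA=\langle\cA_0,E(1)\rangle=\langle E',\cA_0\rangle .
\]
Thus $\cA$ is a Lefschetz category of length $2<3$, with $\cA_1=\langle E\rangle$. But $\Hom((0,K,0),E)=K$ is infinite-dimensional over $k$. So $\cA_1$ is not left admissible.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The center $\cAd_0$ is always right admissible. By the mirror of Lemma~\ref{adm}(1), the question is whether it is left admissible.

Suppose the $\cA_i$ are left admissible. Since $\iota^*$ has a left adjoint, each $\cU_k\subset\bH(\cA,\cQ)$ is left admissible, so ${}^\perp\cAd$ is admissible. By \cite[Lemma 3.9]{P}, this implies that the projection $\lambda$ has a left adjoint. Hence so does $\pi$. By Lemma~\ref{basic}(3), $\cAd_0=\pi(\cA'_{N-2})$ is left admissible.

Conversely, suppose $\cA$ is moderate and $\cB=\cAd$ has admissible center. Then $\cB_0$ is also the center of a moderate right Lefschetz decomposition. Exchanging the roles of $V$ and $V^\vee$, we can form $\cB^\natural=\{C\mid\iota_*C\in\cP\otimes\cB_0\}\subset\bH(\cP,\cB)$. Its subcategory $(\cB^\natural_0)^\perp$ is left admissible by Proposition~\ref{dualdec}. By \eqref{shriek},
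\[
\iota_*\big(C(1-N,1)\big)\simeq(\iota_!C)(-N,0)[1].
\]
So twisting by $\cO(1-N,1)$ identifies $\dcB$ with $\cB^\natural$, and by Lemma~\ref{orth} it identifies ${}^\perp(\dcB)_0$ with $(\cB^\natural_0)^\perp$. By Theorem~\ref{duality}, ${}^\perp\cA_0$ is therefore left admissible in $\cA$. Now apply Lemma~\ref{adm}(2).

The last assertion follows from Example~\ref{counter}.
\end{proof}

\section{HPD over the sphere spectrum}\label{sec-spectral}

In \S\ref{sub-koszul} we recall what we need from homotopy theory. In \S\ref{sub-construct} we construct a dual pair over the sphere spectrum $\bS$, which proves Theorem~\ref{thmC}. In \S\ref{sub-obstruction} we apply HPD to a single hyperplane and deduce Theorem~\ref{thmD}.

\subsection{The Koszul dual of a polynomial ring}\label{sub-koszul}
We regard nonnegatively graded $E_2$-rings as lax $E_2$-monoidal functors from $\bN$ to spectra. The constant functor $\bS$ is the graded $E_\infty$-ring $\bS[x]$. Let $\bS[\beta]$ be its $E_2$-Koszul dual, that is, the weightwise dual of its twofold bar construction.

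\begin{theorem}[{Lurie \cite[\S\S3.4--3.5, 5, 6]{Rot}}]\label{lurie}
The weight $n$ part of $\bS[\beta]$ is $\bS^{-2n}$, generated by $\beta^n$. Moreover, $\bS[\beta]$ is the restriction to $\bN$ of an $E_2$-monoidal functor $\chi\colon\bZ\to\Pic(\bS)$, which up to sign is the composite
\[
\bZ\simeq\Omega^2BU(1)\to\Omega^2BU\simeq\bZ\times BU\xrightarrow{\ J\ }\Pic(\bS).
\]
\end{theorem}

For an $E_\infty$-ring $R$, the map $B^2\chi\colon\CP^\infty\to B^2\Pic(R)$ assigns to each complex line bundle $\ell$ on a space $X$ a class $c_R(\ell)\in[X,B^2\Pic(R)]$. Depending on sign conventions, $c_R(\ell)=\pm j_R(\ell^{\pm1}-1)$. With any of these signs,
\begin{equation}\label{additive}
\theta_R=0\quad\Longleftrightarrow\quad c_R(\ell_1\ell_2)=c_R(\ell_1)+c_R(\ell_2)\ \text{ for all }\ell_1,\ell_2 .
\end{equation}

\begin{lemma}\label{thom}
Let $X$ be a grouplike $E_2$-space and $f\colon X\to\Pic(\bS)$ an $E_2$-map. If the Thom spectrum of $f$ admits an $E_2$-ring map to $R$, then $B^2X\to B^2\Pic(R)$ is null.
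\end{lemma}

\begin{proof}
By \cite[Theorem 3.5]{ACB}, such a ring map is an $E_2$-monoidal transformation from $f$ to the constant functor $R$. Since $X$ is grouplike, the induced maps $f(x)\otimes R\to R$ are equivalences.
\end{proof}

\subsection{Construction of the dual pair}\label{sub-construct}
Let $A=\bS[x]^{\otimes N}$ and $B=\bS[\beta]^{\otimes N}$, graded by total weight, with generators $x_i$ and $\beta_i$. Let $C$ be either ring, with generators $z_i$. Perfect graded $C$-modules form a monoidal category, which is symmetric monoidal for $C=A$. It is an algebra over finite graded spectra, so weight shifts are central. Let $\cO(-1)$ be the free module on a generator of the same weight and degree as $z_i$. Let $K_i$ be the cone of $z_i\colon\cO(-1)\to\cO$, and put $K=K_1\otimes\dots\otimes K_N$.

The twists of $K$ generate a two-sided thick ideal. We define $\cP_\bS$ (for $C=A$) and $\cQ_\bS$ (for $C=B$) to be the idempotent completion of the quotient by this ideal. The category $\cP_\bS$ is the usual presentation of $\Perf(\bP^{N-1}_\bS)$.

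Next we construct $\cO_\bH$. The twofold bar construction commutes with tensor products, and in weight one it is the double suspension. So the Koszul dual of the multiplication map $A\to\bS[x]$ is a map of graded $E_2$-rings
\[
\bS[\beta]\to B,\qquad\beta\mapsto\beta_1+\dots+\beta_N .
\]
Since $\bS[x]$ is the constant functor, the diagonal part of the bigraded ring $\bS[x_i]\otimes\bS[\beta_i]$ is $\bS[\beta_i]$. Its inclusion is an $E_2$-map with $\beta_i\mapsto x_i\beta_i$. Composing, we obtain a map of bigraded $E_2$-rings
\[
\bS[\beta]\to A\otimes B,\qquad\beta\mapsto W=\textstyle\sum_ix_i\beta_i ,
\]
where $\beta$ has weight $(1,1)$. The augmentation makes $\bS$, which is the cone of $\beta$, an associative algebra in $\bS[\beta]$-modules. Extension of scalars is monoidal, so the cone of $W$ is an associative algebra in bigraded $A\otimes B$-modules. Let $\cO_\bH$ be its image in $\cP_\bS\otimes\cQ_\bS$.

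\begin{proposition}\label{spherepair}
The triple $(\cP_\bS,\cQ_\bS,\cO_\bH)$ is a dual pair. Its base change to $\bZ$ is the pair of Example~\ref{classical} for $V=\bZ^N$.
\end{proposition}

\begin{proof}
Shifting the weight $n$ part by $2n$ is a symmetric monoidal autoequivalence of graded complexes of abelian groups. It turns $B\otimes\bZ$ into a discrete ring, which is $\bZ[y_1,\dots,y_N]$ by Theorem~\ref{lurie}. It turns the cone of $W$ over $\bZ$ into the discrete algebra $\bZ[x,y]/(\sum x_iy_i)$. This proves the second claim.

For (P1), note that $K$ has a filtration with quotients $\cO(-k)^{\oplus\binom Nk}[k]$, $0\le k\le N$. So any $N$ consecutive twists of $\cO$ generate the quotient category. Mapping spectra are computed by Serre's method. Let $T$ be the external tensor product of the fibers of the maps $\bS[z_i]\to\bS[z_i^{\pm1}]$. It lies in the localizing subcategory generated by the twists of $K$. The cone of $T\to C$ is a finite extension of modules on which some $z_i$ is invertible, so it is right orthogonal to that subcategory. Hence $\Hom(\cO,\cO(k))$ in the quotient is, up to shift, the weight $k$ part of this cone. Now $T$ is finite in each weight and vanishes in weights $>-N$. This proves (P1), and shows that all mapping spectra in $\cP_\bS$ and $\cQ_\bS$ are finite.

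The same finiteness then holds in $\cP_\bS\otimes\cQ_\bS$ and in the categories of perfect $\cO_\bH$-modules. A finite spectrum with zero integral homology is zero. So an object of any of these categories vanishes if its base change to $\bZ$ does. The perfectness in (P2) asserts that the cones of two maps from $\cO_\bH$ to twists of its duals vanish. Given (P2), condition (P3) asserts that $\cP^\natural$ and ${}^\natural\cQ$ vanish, for the triple and for its reverse. All of these constructions commute with base change, and they vanish over $\bZ$ by Example~\ref{classical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Base change this dual pair to $S$, and apply Proposition~\ref{dualdec}, Corollary~\ref{linear}, and Theorem~\ref{duality}.
\end{proof}

\subsection{The obstruction}\label{sub-obstruction}
The HPD of a hyperplane is a point of the dual space. We show that a point of $\cQ_R$ with invertible coordinates can exist only if $\theta_R=0$.

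\begin{proposition}\label{hyperplane}
Let $N\ge3$ and let $a_1,\dots,a_N\in\pi_0R$ be units. If $w=\sum a_ix_i$ cuts out a hypersurface in $\bP^{N-1}_R$, then $\theta_R=0$.
\end{proposition}

\begin{proof}
\emph{Step 1. The dual point.}
Let $\cO_w\in\cP_R$ be the given algebra, and let $\cL$ be the $\cP_R$-module of perfect right $\cO_w$-modules. In $\cL$, the spectrum $\Hom(\cO_w,\cO_w(k))$ is the cone of $w\colon\Gamma(\cO(k-1))\to\Gamma(\cO(k))$. So $\cO_w,\dots,\cO_w(N-2)$ is an exceptional collection. It is full, because $K_1\otimes\dots\otimes K_{N-1}\otimes\cO_w$ has underlying object $K=0$. Thus $\cL$ is a linear subspace of rank $N-1$.

By Proposition~\ref{dualdec}, $\cL^\natural\simeq\Perf(R)$. Let $E$ correspond to $R$. The action of $\cQ_R$ on $\cL^\natural$ is a monoidal functor $e\colon\cQ_R\to\Perf(R)$, with $q\otimes E\simeq e(q)\otimes_RE$.

\emph{Step 2. We have $e(K_i)=0$ for all $i$.}
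Write $\iota_*E=\cO_w\boxtimes M$ with $M\in\cQ_R$. Since $E$ is a module, $\iota_*E\to\iota_*E\otimes\cO_\bH$ has a retraction, so $W\colon\iota_*E(-1,-1)\to\iota_*E$ is null. The $R$-module $\Hom(\cO_w(-1),\cO_w)$ is free on $x_2,\dots,x_N$, and in it $\sum a_ix_i=0$. By the K\"unneth formula we conclude that
\begin{equation}\label{proportional}
M\otimes\beta_i\simeq a_ia_1^{-1}(M\otimes\beta_1)\quad\text{as maps }M(-1)\to M .
\end{equation}

For $X\in\cQ_R$ put $\Pi(X)=\bigoplus_k\pi_*\Hom(\cO(-k),X)$. This vanishes only if $X=0$. The $\beta_i$ act on it by precomposition, and they commute. Both $\cO(k)\otimes\beta_i$ and $\beta_i\otimes\cO(k)$ are the corresponding shift of $\beta_i$. Therefore both $X\otimes\beta_i$ and $\beta_i\otimes X$ induce the action of $\beta_i$ on $\Pi(X)$. So $X\otimes K_i=0$ if and only if $\beta_i$ is bijective on $\Pi(X)$, and the same holds for $K_i\otimes X$.

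By \eqref{proportional}, every $\beta_i$ acts nilpotently on $\Pi(M\otimes K_1)$. If $X\ne0$ and every $\beta_i$ is nilpotent on $\Pi(X)$, then the same is true of each $X\otimes K_l$. Since $M\otimes K=0$, it follows that $M\otimes K_1=0$. By \eqref{proportional} all the $\beta_i$ are then bijective on $\Pi(M)$, so $K_i\otimes M=0$. As $\iota_*$ is conservative and $\cQ_R$-linear, $K_i\otimes E=0$.

\emph{Step 3. Conclusion.}
The functor $e$ induces a colimit-preserving monoidal functor from graded $B$-modules to $\Mod(R)$. By Step 2 it factors monoidally through the localization to graded modules over $B'=\bS[\beta^{\pm1}]^{\otimes N}$. On endomorphisms of the unit we obtain an $E_2$-ring map $B'_0\to R$ from the weight zero part \cite[Proposition 7.1.2.6]{HA}.

Let $\Lambda=\{v\in\bZ^N\mid\sum v_i=0\}$. Then $B'_0$ is the Thom spectrum of the $E_2$-map $\Lambda\to\Pic(\bS)$, $v\mapsto\bigotimes_i\chi(v_i)$. Apply Lemma~\ref{thom} and restrict to the vectors $(v_1,v_2,-v_1-v_2,0,\dots,0)$. This gives
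\[
c_R(\ell_1)+c_R(\ell_2)+c_R(\ell_1^{-1}\ell_2^{-1})=0 .
\]
Taking $\ell_2$ trivial shows $c_R(\ell^{-1})=-c_R(\ell)$. So $c_R$ is additive, and $\theta_R=0$ by \eqref{additive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Assume (1). By \eqref{additive}, the $E_2$-maps $\bZ^N\to\Pic(R)$ given by $v\mapsto\bigotimes\chi(v_i)$ and $v\mapsto\chi(\sum v_i)$ are homotopic. So $B\otimes R$ is the image of $R[y_1,\dots,y_N]$ under the shearing functor $(M_n)\mapsto(M_n\otimes\chi(n))$. This identification respects the $\bN^N$-gradings, so $\beta_i$ corresponds to a unit multiple of $y_i$. Shearing is an $E_2$-monoidal autoequivalence of graded spectra \cite[\S3]{DHLSW}, and (2) follows.

Transporting $\cO_\bH$ shows that (2) implies (3). Restricting to the point $y=(1:\dots:1)$ and applying Proposition~\ref{hyperplane} shows that (3) implies (1).

The class $(\ell_1-1)(\ell_2-1)$ has vanishing first Chern class. So $\theta_R$ factors through the map $BSU\simeq B^2BU\to B^2\Pic(R)$. If there is an $E_2$-ring map $MU\to R$, this map is null by Lemma~\ref{thom}. It is also null if $\pi_*R$ is even. Indeed, it factors through $B^3GL_1(R)$, which then has only odd homotopy groups, while $BSU$ has only even cells (compare \cite{CM}).

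Next, $\theta_R=0$ implies that $R$ is complex orientable. To see this, restrict to $S^2\times\CP^\infty$. There $(\ell_1-1)(\ell_2-1)$ comes from the stable summand $S^2\wedge\CP^\infty$, and by Bott periodicity it is adjoint to $\pm(\ell-1)$, where $\ell$ is the tautological bundle on $\CP^\infty$. So the map $\CP^\infty\to\Pic(R)$ defined by $\ell-1$ is null, which means that $\ell$ has a Thom class.

Finally, suppose a nondegenerate form $\sum_ia_i(y)x_i$ cuts out a hypersurface. Let $R'$ be obtained from $R[y_1,\dots,y_N]$ by inverting the linear forms $a_i(y)$. These are nonzero over every residue field of $\pi_0R$, so $R'$ is faithfully flat over $R$. Pull back along the tautological $R'$-point of the second factor. By Proposition~\ref{hyperplane}, $\theta_{R'}=0$, so $R'$ is complex orientable. The restriction maps $R^*(\CP^{k+1})\to R^*(\CP^k)$ thus become surjective after a faithfully flat base change, and so they are surjective. Hence $R$ is complex orientable.
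\end{proof}

\begin{thebibliography}{99}

\bibitem{ACB} O.~Antol\'{\i}n-Camarena and T.~Barthel, \emph{A simple universal property of Thom ring spectra}, J. Topol. \textbf{12} (2019), 56--78.

\bibitem{CM} S.~G. Chadwick and M.~A. Mandell, \emph{$E_n$ genera}, Geom. Topol. \textbf{19} (2015), 3193--3232.

\bibitem{DHLSW} S.~Devalapurkar, J.~Hahn, T.~Lawson, A.~Senger, and D.~Wilson, \emph{Examples of disk algebras}, arXiv:2302.11702.

\bibitem{JLX} Q.~Jiang, N.~C. Leung, and Y.~Xie, \emph{Categorical Pl\"ucker formula and homological projective duality}, J. Eur. Math. Soc. \textbf{23} (2021), 1859--1898.

\bibitem{K07} A.~Kuznetsov, \emph{Homological projective duality}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{105} (2007), 157--220.

\bibitem{K08} A.~Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, Selecta Math. (N.S.) \textbf{13} (2008), 661--696.

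\bibitem{KP} A.~Kuznetsov and A.~Perry, \emph{Categorical joins}, J. Amer. Math. Soc. \textbf{34} (2021), 505--564.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Rot} J.~Lurie, \emph{Rotation invariance in algebraic K-theory}, 2015, \url{https://www.math.ias.edu/~lurie/papers/Waldhaus.pdf}.

\bibitem{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{P} A.~Perry, \emph{Noncommutative homological projective duality}, Adv. Math. \textbf{350} (2019), 877--972. Numbering follows arXiv:1804.00132.

\bibitem{R} J.~V. Rennemo, \emph{The fundamental theorem of homological projective duality via variation of GIT stability}, arXiv:1705.01437.

\bibitem{T} R.~P. Thomas, \emph{Notes on homological projective duality}, Algebraic geometry: Salt Lake City 2015, Proc. Sympos. Pure Math. \textbf{97.1}, Amer. Math. Soc., 2018, 585--609.

\end{thebibliography}

\end{document}
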